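\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmD}{Theorem 4}
\newtheorem*{thmE}{Theorem 5}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\one{\mathbf 1}

\begin{document}

\title{\textbf{Divergent Ergodic Averages for the Periodic Schr\"odinger Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the pointwise ergodic theorem fails for the Schr\"odinger propagator on the circle at every irrational time step, and we determine the polynomial dispersion relations for which it holds. We also show that smooth functions of indefinite quadratic forms satisfy no dimension-free maximal inequality.
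\end{abstract}

\section{Introduction}
Let $U$ be a unitary operator on $L^2$ of a probability space. By von Neumann's theorem, the averages
\[A_N f := \frac{1}{N}\sum_{l=0}^{N-1} U^l f\]
converge in norm. They converge almost everywhere when $U$ comes from a measure preserving transformation, by Birkhoff's theorem, and Akcoglu \cite{A} extended this to positive contractions. Burkholder \cite{B} showed that it can fail for contractions which are not positive. For unitary operators there is a spectral criterion \cite{G}. We write $\T := \R/\Z$ and $e(t) := e^{2\pi i t}$, and we let $\|t\|$ denote the distance from $t$ to the nearest integer.

\begin{theorem}\label{thm:G} (Gaposhkin)
Let $U = \int_{\T} e(t)\,dE(t)$ be unitary and let $f \in L^2$. Then $A_N f$ converges almost everywhere if and only if $E(\{0 < \|t\| \leq 2^{-j}\})f \rightarrow 0$ almost everywhere as $j \rightarrow \infty$.
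\end{theorem}

This turns the problem into one about an orthogonal series, and divergent orthogonal series then give unitary counterexamples. These can even be taken to be Fourier multipliers, since an $L^2$ Fourier series can be rearranged to diverge (see \cite{O}, and \cite{L} for the history and recent results). In such examples the operator is manufactured to fit the series. For a given operator, Theorem \ref{thm:G} leaves us with a given series, whose convergence still has to be decided.

We consider the propagators of linear dispersive equations on the torus. For a real polynomial $P$ in $n$ variables, we define
\[U_P f(x) := \sum_{k \in \Z^n} e(P(k)) \hat{f}(k) e(k\cdot x).\]
When $n=1$ and $P(k) = \alpha k^2$, the function $A_N f$ is the average of a solution of the free Schr\"odinger equation, sampled at times $0, \alpha, 2\alpha, \ldots$ in suitable units. The corresponding averages over continuous time converge uniformly for every $f \in L^2(\T)$, because $\sum_{k \neq 0} |\hat{f}(k)|/k^2 < \infty$. To our knowledge, the almost everywhere convergence of the sampled averages has not been decided for any irrational $\alpha$. The rearrangement examples do not apply, since they put a long arithmetic progression in a complicated prescribed order, while the values of $\alpha k^2$ on a progression depend on only three parameters. Our main result decides the question for all $P$.

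\begin{theorem}\label{thm:main}
Let $P$ be a real polynomial in $n$ variables, and let $A_N$ be the averages of $U_P$.
\begin{enumerate}
\item[(i)] If all monomials of degree at least two in $P$ have rational coefficients, then $A_N f$ converges almost everywhere for every $f \in L^2(\T^n)$.
\item[(ii)] Otherwise, for every sequence of positive integers $N_1 < N_2 < \cdots$ there is a function $f$, belonging to $L^q(\T^n)$ for all $q < \infty$, such that $\limsup_{j} |A_{N_j} f(x)| = \infty$ for almost every $x$.
\end{enumerate}
\end{theorem}

Part (i) is an easy consequence of Birkhoff's theorem, so the content is in part (ii). It covers the Schr\"odinger and Airy equations on the circle at every irrational time step. On a flat torus whose quadratic form is not a multiple of a rational one, it covers the Schr\"odinger equation at every nonzero time step. It also gives divergence of Fourier sums over quadratic Bohr sets:

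\begin{corollary}\label{cor:bohr}
For every irrational $\alpha$ there is a function $f$, belonging to $L^q(\T)$ for all $q<\infty$, such that for almost every $x$,
\[\limsup_{j \rightarrow \infty} \Big| \sum_{\|\alpha k^2\| \leq 2^{-j}} \hat{f}(k) e(kx) \Big| = \infty.\]
Here each sum is taken in the $L^2$ sense.
\end{corollary}

The reason for the divergence is that, modulo 1, the polynomial $\alpha k^2$ can imitate any quadratic form in any number of variables, including the indefinite ones. These behave very differently from the definite ones. For a bounded function $\mathfrak{m}$, we let $\mathfrak{m}(D)$ denote the Fourier multiplier with symbol $\mathfrak{m}$. If $m$ is a Schwartz function on $\R$, then $\sup_{j \in \Z} |m(2^j |D|^2) f|$ is bounded on $L^2(\R^d)$ uniformly in $d$. This follows from Stein's maximal theorem for the heat semigroup \cite{S2} and Plancherel's theorem. We now replace $|\xi|^2$ by
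\[H_d(\xi) := \sum_{v=1}^d \xi_{v,0}\,\xi_{v,1}, \qquad \xi = (\xi_{v,i})_{1 \leq v \leq d,\; i \in \{0,1\}} \in \R^{2d}.\]

\begin{theorem}\label{thm:dim}
Let $m$ be a continuous function on $\R$ which vanishes at infinity and has $m(0)=1$. Then the weak type $(2,2)$ norm on $\R^{2d}$ of the operator $f \mapsto \sup_{j \in \Z} |m(2^j H_d(D)) f|$ tends to infinity with $d$.
\end{theorem}

For $d=1$ this is the dyadic form of the maximal hyperbolic cross multiplier considered by Saari and Thiele \cite{ST}. We stress that Theorem \ref{thm:dim} does not decide whether the norm is finite in any fixed dimension.

Both theorems come from one finite construction. For $1 \leq v \leq d$, we define
\[\Lambda_v := \{k \in \Z^{2d} : k_{v,0}k_{v,1} \neq 0, \text{ and } k_{u,0}k_{u,1} = 0 \text{ for all } u \neq v\}.\]
These sets are pairwise disjoint.

\begin{theorem}\label{thm:core}
There is an absolute constant $c_0>0$ with the following property. For every $M>0$ and all sufficiently large $d$, there are trigonometric polynomials $f_1, \ldots, f_d$ on $\T^{2d}$, with $\hat{f}_v$ supported in $\Lambda_v$, such that $\|f_1 + \cdots + f_d\|_q \leq \sqrt{q}$ for all $2 \leq q < \infty$ and
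\[\Big|\Big\{\theta \in \T^{2d} : \max_{u \leq d} \Big|\sum_{v \leq u} f_v(\theta)\Big| > M\Big\}\Big| \geq c_0.\]
\end{theorem}

To prove this, we first build a network of switches in which a random route collects independent signs, and we order the switches so that these signs usually have a large partial sum. We then show that the event that the route visits a given switch can be recognized by reading only one of two bits at each of the other switches. This is what places the spectrum of $f_v$ in $\Lambda_v$.

\section{Preliminaries}
We write $[K] := \{1, \ldots, K\}$. The notation $X \ll Y$ means that $X \leq CY$ for an absolute constant $C$. Increasing maps are always strictly increasing, and finite sets carry the uniform probability measure.

We will need a random increasing sequence whose subsequences of a given length all have nearly the same distribution. Its existence is a known consequence of Ramsey's theorem \cite{R}, and is closely related to the amenability of the group of order automorphisms of $\mathbb{Q}$ (see \cite{P}). We give the proof in the form we use.

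\begin{lemma}\label{lem:spread}
Let $K \geq 1$ and $\delta > 0$. There are an integer $L$, a set $\Xi$ whose size is a power of two, and increasing maps $w_\xi : [K] \rightarrow [L]$ for $\xi \in \Xi$, with the following property. For any $A, B \subseteq [K]$ with $|A| = |B|$, there is a permutation $\pi$ of $\Xi$ such that $w_{\pi(\xi)}(B) = w_\xi(A)$ for all but at most $\delta|\Xi|$ values of $\xi$.
\end{lemma}

\begin{proof}
We let $J$ denote the number of pairs $(A,B)$ as in the statement. We claim that for large $L$ there is a random increasing map $w: [K] \rightarrow [L]$ with
\begin{equation}\label{eq:spread}
\sum_{(A,B)} \; \sum_{S \subseteq [L]} \big|\PP(w(A) = S) - \PP(w(B) = S)\big| < \delta.
\end{equation}
The left side is the $\ell^1$ norm of a vector which depends linearly on the distribution of $w$. If the claim fails, then separating a convex set from an open ball gives functions $g_{A,B}$, from the subsets of $[L]$ to $[-1,1]$, such that every increasing $w$ satisfies
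\begin{equation}\label{eq:sep}
\sum_{(A,B)} \big(g_{A,B}(w(A)) - g_{A,B}(w(B))\big) \geq \delta.
\end{equation}
We color each $S \subseteq [L]$ by the vector $(\lfloor 2J g_{A,B}(S)/\delta \rfloor)_{(A,B)}$. The number of colors is bounded independently of $L$. We apply Ramsey's theorem to the subsets of sizes $1, \ldots, K$ in turn. If $L$ is large, this gives a set of $K$ integers in which the color of a subset depends only on its size. When $w$ enumerates this set, the left side of (\ref{eq:sep}) is at most $\delta/2$. This contradiction proves the claim.

Since the inequality (\ref{eq:spread}) is strict, we may assume that all probabilities are dyadic rationals. We can then write $w = w_\xi$, with $\xi$ uniform on a set $\Xi$ whose size is a power of two. Given $(A,B)$, for each $S$ we match as many elements of $\{\xi : w_\xi(A) = S\}$ as possible with elements of $\{\xi : w_\xi(B) = S\}$. By (\ref{eq:spread}), at most $\delta |\Xi|$ elements are left over, and we extend the matching to a permutation arbitrarily.
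\end{proof}

We also recall Weyl's theorem \cite{W}: if a real polynomial $R$ in $s$ variables has an irrational coefficient at some nonconstant monomial, then the average of $e(R(h))$ over $h \in [X]^s$ tends to zero as $X \rightarrow \infty$. It has the following consequence.

\begin{lemma}\label{lem:weyl}
Let $P$ be a real polynomial in one variable with an irrational coefficient in some degree at least two. Let $Q$ be a real quadratic form in $s$ variables, let $\Gamma \subset \Z^s$ be finite, and let $\eta, R > 0$. Then there are $h_0 \in \Z$ and $h \in \Z^s$ such that
\[\|P(h_0 + h \cdot k) - Q(k)\| < \eta \quad \text{for all } k \in \Gamma,\]
and such that $h \cdot k \neq 0$ for all $k \in \Z^s$ with $0 < |k| \leq R$.
\end{lemma}

\begin{proof}
We let $r \geq 2$ be the largest degree in which $P$ has an irrational coefficient, and we let $b$ be a common denominator of the higher coefficients. On the integers, $P(bx)$ agrees modulo 1 with a polynomial of degree $r$ whose leading coefficient is irrational. Since we may multiply $h_0$ and $h$ by $b$ at the end, we can assume that $P$ itself has degree $r$ and irrational leading coefficient $\alpha$. By Taylor's formula,
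\[P(h_0 + h\cdot k) = \sum_{|\beta| \leq r} c_\beta(h_0,h)\, k^\beta, \qquad c_\beta(h_0,h) := \frac{P^{(|\beta|)}(h_0)\, h^\beta}{\beta!}.\]
The monomial $h_0^{r-|\beta|}h^\beta$ occurs in $c_\beta$ with a coefficient that is a nonzero rational multiple of $\alpha$, and it occurs in no other $c_{\beta'}$. Hence Weyl's theorem applies to every nontrivial integer combination of the $c_\beta$, and the vector $(c_\beta)_{|\beta| \leq r}$ is equidistributed modulo 1. For any given accuracy, a positive proportion of the points $(h_0,h) \in [X]^{s+1}$ therefore have each $c_\beta$ that close, modulo 1, to the coefficient of $k^\beta$ in $Q$. This gives the first conclusion. The second excludes only finitely many hyperplanes, which have density zero.
\end{proof}

\section{A Network of Switches}
We fix a large integer $T$. A \emph{network} consists of a finite set $\Xi$ and permutations $\pi_{t,j}$ of $\Xi$, for $1 \leq t < T$ and $j \in \{0,1\}$. Its \emph{switches} are the elements of $V := [T] \times \Xi$. Each switch has two input ports and two output ports, numbered 0 and 1. For $t<T$, output $j$ of the switch $(t,\xi)$ is wired to input $j$ of the switch $(t+1, \pi_{t,j}(\xi))$. The wiring is thus a bijection from the outputs of one layer to the inputs of the next.

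A \emph{route} is specified by an element $\xi_1 \in \Xi$ and bits $j_0, j_1, \ldots, j_T$. It visits the switches $(t, \xi_t)$, where $\xi_{t+1} := \pi_{t,j_t}(\xi_t)$. It enters the $t$-th of these through input $j_{t-1}$ and leaves it through output $j_t$. We define
\[\epsilon_t := (-1)^{j_{t-1}+j_t}, \qquad W_t := -2j_0 + \epsilon_1 + \cdots + \epsilon_t.\]
For a uniformly random route, $\epsilon_1, \ldots, \epsilon_T$ are independent signs which are independent of $j_0$. Thus $W_t$ is a simple random walk started at $0$ or $-2$.

\subsection{An Ordering of the Switches}
We now order the switches so that, along most routes, those visited while $W_t \leq 0$ come before all the others. This is similar in spirit to the recent theorem that nonreflexive Banach spaces have no nontrivial Markov type \cite{OA}, though we do not use that theorem.

\begin{lemma}\label{lem:network}
For every $T$ and $\delta>0$ there are a network, with $|\Xi|$ a power of two, and a function $p : V \rightarrow \Z$ with the following property. For all but a proportion $\delta$ of the routes, there is an integer $\tau$ such that for every $t \in [T]$,
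\[p(t,\xi_t) \leq \tau \quad \text{if and only if} \quad W_t \leq 0.\]
\end{lemma}

\begin{proof}
For $t \in [T]$, we let $\mathcal{K}_t$ denote the finite set of integer sequences $(k_t, k_{t+1}, \ldots, k_T)$ in which $0 \leq k_T \leq 2T$ and all consecutive differences $k_{s+1}-k_s$ lie in $\{0,1\}$. We order $\mathcal{K}_t$ lexicographically. We let $o_t \in \mathcal{K}_t$ be the constant sequence with value $\lceil t/2 \rceil$, so that
\begin{equation}\label{eq:origin}
o_t \leq (k_t, \ldots, k_T) \quad \text{if and only if} \quad 2k_t \geq t.
\end{equation}
For $t<T$ and $j \in \{0,1\}$, we define $\gamma_{t,j} : \mathcal{K}_{t+1} \rightarrow \mathcal{K}_t$ by placing in front of $(k_{t+1}, \ldots, k_T)$ the unique element of $\{k_{t+1}-1, k_{t+1}\}$ which is congruent to $j$ modulo 2. This new entry is a nondecreasing function of $k_{t+1}$, so $\gamma_{t,j}$ is increasing.

We apply Lemma \ref{lem:spread} with $K := |\mathcal{K}_1|$, and with $\delta/T$ in place of $\delta$. We fix increasing maps $\iota_t : \mathcal{K}_t \rightarrow [K]$ and set $w_{t,\xi} := w_\xi \circ \iota_t$. We let $\pi_{t,j}$ be the permutation which the lemma provides for
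\[A = \iota_t(\gamma_{t,j}(\mathcal{K}_{t+1})), \qquad B = \iota_{t+1}(\mathcal{K}_{t+1}).\]
An increasing map on $\mathcal{K}_{t+1}$ is determined by its image. Hence
\begin{equation}\label{eq:compat}
w_{t+1, \pi_{t,j}(\xi)} = w_{t,\xi} \circ \gamma_{t,j}
\end{equation}
for all but a proportion $\delta/T$ of the $\xi$. These permutations define our network, and we set
\[p(t,\xi) := w_{t,\xi}(o_t).\]

For fixed bits $j_0, \ldots, j_T$ and uniform $\xi_1$, each $\xi_t$ is uniform on $\Xi$. Thus, for all but a proportion $\delta$ of the routes, (\ref{eq:compat}) holds with $\xi = \xi_t$ and $j = j_t$ for every $t<T$. We fix such a route and put $k_t := (t - W_t)/2$. Then $k_0 = j_0$, and $k_t - k_{t-1}$ equals 1 if $j_t \neq j_{t-1}$ and 0 otherwise. It follows that $k_t \equiv j_t \pmod 2$ and $0 \leq k_T \leq T+1$. Therefore $\kappa_t := (k_t, \ldots, k_T)$ lies in $\mathcal{K}_t$, and $\kappa_t = \gamma_{t,j_t}(\kappa_{t+1})$.

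By (\ref{eq:compat}), the integer $\tau := w_{t,\xi_t}(\kappa_t)$ does not depend on $t$. Since $w_{t,\xi_t}$ is increasing, we have $p(t,\xi_t) \leq \tau$ if and only if $o_t \leq \kappa_t$. By (\ref{eq:origin}), this holds if and only if $W_t \leq 0$.
\end{proof}

\subsection{An Estimate for the Random Walk}
The condition $W_t \leq 0$ involves the sign $\epsilon_t$ itself. This produces a drift, which we compute with a discrete form of Tanaka's formula.

\begin{lemma}\label{lem:walk}
There are absolute constants $c_0, c_1>0$ such that for all large $T$,
\[\PP\Big( \Big|\sum_{t=1}^T t^{-\frac12}\epsilon_t \one_{\{W_t \leq 0\}}\Big| \geq c_1 \log T\Big) \geq 3c_0.\]
\end{lemma}

\begin{proof}
We let $\chi_t$ denote the indicator of the event $\{W_{t-1}, W_t\} = \{0,1\}$. Checking the cases gives
\[\epsilon_t \one_{\{W_t \leq 0\}} = \epsilon_t \one_{\{W_{t-1} \leq 0\}} - \chi_t.\]
Our sum is therefore $Y - Z$, where
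\[Y := \sum_{t=1}^T t^{-\frac12}\epsilon_t \one_{\{W_{t-1} \leq 0\}}, \qquad Z := \sum_{t=1}^T t^{-\frac12}\chi_t.\]
The terms of $Y$ are martingale differences, so $\E Y^2 \ll \log T$.

We have $\E \chi_t = \frac12 \PP(W_{t-1} \in \{0,1\})$. The usual estimate for the central binomial coefficient gives $t^{-1/2} \ll \E\chi_t \ll t^{-1/2}$. Together with the Markov property, it also gives $\E \chi_s\chi_t \ll s^{-1/2}(t-s)^{-1/2}$ for $s<t$. Hence $\E Z \gg \log T$, while
\[\E Z^2 \ll \sum_{t \leq T} t^{-\frac32} + \sum_{s<t \leq T} \frac{1}{s\, t^{1/2}(t-s)^{1/2}} \ll 1 + \sum_{s<t\leq T} \frac{1}{s(t-s)} \ll \log^2 T.\]
By the Paley-Zygmund inequality, $\PP(Z \geq \frac12 \E Z) \gg 1$. By Chebyshev's inequality, $\PP(|Y| \geq \frac14 \E Z) \ll 1/\log T$. The lemma follows.
\end{proof}

\section{A Family of Trigonometric Polynomials}
In this section we prove the following, with $c_0$ as in Lemma \ref{lem:walk}:

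\begin{thmE}
There is an absolute constant $c_0>0$ with the following property. For every $M>0$ and all sufficiently large $d$, there are trigonometric polynomials $f_1, \ldots, f_d$ on $\T^{2d}$, with $\hat{f}_v$ supported in $\Lambda_v$, such that $\|f_1 + \cdots + f_d\|_q \leq \sqrt{q}$ for all $2 \leq q < \infty$ and
\[\Big|\Big\{\theta \in \T^{2d} : \max_{u \leq d} \Big|\sum_{v \leq u} f_v(\theta)\Big| > M\Big\}\Big| \geq c_0.\]
\end{thmE}

\subsection{A Circuit Which Selects a Route}
We fix a network with $2|\Xi| = 2^r$. We let $V'$ be the disjoint union of $V$ and $[r]$, and we let $\Omega$ denote the space of all arrays $z = (z_{v,i})$ of elements of $\F_2$, indexed by $v \in V'$ and $i \in \{0,1\}$. The Walsh characters of $\Omega$ are the functions $\prod_{(v,i) \in S} (-1)^{z_{v,i}}$. We say that $v$ is \emph{full} in such a character if $S$ contains both $(v,0)$ and $(v,1)$.

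The proof of the next lemma hides the end of a route behind a random shift, in a way reminiscent of Kilian's randomization of branching programs \cite{K}. It singles out one route by the syndrome map of a Hamming code.

\begin{lemma}\label{lem:circuit}
One can assign a route to each $z \in \Omega$ so that the following hold.
\begin{enumerate}
\item[(a)] If $z$ is uniformly random, then so is its route.
\item[(b)] For a switch $v = (t,\xi)$, define $F_v(z)$ to be $\epsilon_t$ if the route of $z$ visits $v$, and 0 otherwise. Then $F_v$ is a linear combination of Walsh characters in which $v$ is full and no other element of $V'$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v \in V$, we set $s_v := z_{v,0}+z_{v,1}$. We call a route \emph{admissible} if $j_t = j_{t-1} + s_{(t,\xi_t)}$ in $\F_2$ for all $t$. Each switch then joins its inputs bijectively to its outputs, so every port lies on exactly one admissible route.

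We next use $z$ to turn the network into a circuit. When the switch $v$ receives the bits $b = (b_0,b_1) \in \F_2^2$ at its inputs, it places the bits
\[G_v(b) := b + z_{v, b_0+b_1}\cdot(1,1)\]
at its outputs. We note that it reads only one of the two variables $z_{v,0}, z_{v,1}$. We let $\mathbf{e}_0, \mathbf{e}_1$ denote the standard basis of $\F_2^2$. Since $z_{v,i+1} = z_{v,i} + s_v$ for $i \in \F_2$, we have
\begin{equation}\label{eq:flip}
G_v(b + \mathbf{e}_i) = G_v(b) + \mathbf{e}_{i+s_v}.
\end{equation}
We put 0 on all inputs of the first layer, and we let $y \in \F_2^{\Xi \times \{0,1\}}$ denote the resulting output of the last layer. Suppose that we flip the bit at one port and recompute everything after it. By (\ref{eq:flip}), the flip travels along the admissible route through that port. Hence $y$ changes in exactly one coordinate, namely the final port of that route.

We fix a bijection $\ell : \Xi \times \{0,1\} \rightarrow \F_2^r$ and define
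\[\sigma(y) := \sum_{a \in \Xi \times \{0,1\}} y_a\, \ell(a) \in \F_2^r, \qquad \zeta := (z_{1,0}, \ldots, z_{r,0}) \in \F_2^r.\]
Here $\zeta$ is made from the variables attached to $[r] \subset V'$, which the circuit does not use. We assign to $z$ the admissible route whose final port is $\ell^{-1}(\sigma(y)+\zeta)$. Thus a port lies on the route of $z$ if and only if flipping its bit leads to an output $y'$ with $\sigma(y') = \zeta$.

To prove (a), we condition on the variables attached to $V$. Since $\zeta$ is uniform, the route of $z$ is uniform among the admissible routes. Its initial port $(\xi_1,j_0)$ is therefore uniform and independent of $(s_v)_{v \in V}$. Now $\xi_t$ is determined by the initial port and the $s_v$ in the first $t-1$ layers. Hence the bits $j_t + j_{t-1} = s_{(t,\xi_t)}$ are uniform, and are independent of each other and of the initial port. This proves (a).

To prove (b), we let $b$ denote the input received by $v$. The two vectors obtained by flipping one bit of its output are $G_v(b) + \mathbf{e}_0$ and $G_v(b) + \mathbf{e}_1$. Since $G_v(b)$ is either $b$ or $b + (1,1)$, these are $b + \mathbf{e}_0$ and $b+\mathbf{e}_1$ in some order. For $i \in \{0,1\}$, we let $y^{v,i}$ denote the output of the circuit in which $G_v$ is replaced by the map $b \mapsto b + \mathbf{e}_i$. A route that visits $v$ uses exactly one of its outputs, and if the route is admissible then its sign there is $(-1)^{s_v}$. Consequently,
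\begin{equation}\label{eq:Fv}
F_v(z) = (-1)^{z_{v,0}+z_{v,1}} \sum_{i \in \{0,1\}} \one_{\{\sigma(y^{v,i}) = \zeta\}}.
\end{equation}

We evaluate the modified circuit one layer at a time. It reads no variable at $v$. At each other switch it reads exactly one variable, whose index is determined by the values read before. We now split the event $\sigma(y^{v,i}) = \zeta$ according to the list of values read. This expresses it as a disjoint union of sets of the form
\[\{z : z_{u,i_u} = c_u \text{ for all } u \in V' \setminus \{v\}\},\]
with fixed bits $i_u$ and $c_u$. The Walsh expansion of the indicator of such a set involves only the variables $z_{u,i_u}$. Inserting this into (\ref{eq:Fv}) proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:core}}
We take the network and the function $p$ from Lemma \ref{lem:network}, with $\delta = c_0$, and we apply Lemma \ref{lem:circuit}. We let $\rho := (\sum_{t \leq T} 1/t)^{1/2}$. We define $g_v := \rho^{-1} t^{-1/2} F_v$ for $v = (t,\xi) \in V$, and $g_v := 0$ for $v \in V' \setminus V$. The route visits one switch in each layer, so
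\[\sum_v g_v = \rho^{-1} \sum_{t=1}^T t^{-\frac12}\epsilon_t.\]
By Khintchine's inequality, this has $L^q$ norm at most $\sqrt{q}$ for all $q \geq 2$.

We number the elements of $V'$ as $1, \ldots, d$, listing the switches first and in nondecreasing order of $p$. When the route satisfies the conclusion of Lemma \ref{lem:network}, we have
\[\sum_{v \in V : \; p(v) \leq \tau} g_v = \rho^{-1}\sum_{t=1}^T t^{-\frac12}\epsilon_t \one_{\{W_t \leq 0\}},\]
and the left side is a partial sum in our numbering. We take $T$ so large that $c_1 \rho^{-1} \log T \geq M+1$, which is possible since $\rho^2 \ll \log T$. Lemma \ref{lem:walk} then gives
\[\PP\Big(\max_{u \leq d} \Big|\sum_{v \leq u} g_v\Big| \geq M+1\Big) \geq 2c_0.\]

We regard the $g_v$ as functions of $\theta \in \T^{2d}$ by setting $z_{v,i} := \one_{[1/2,1)}(\theta_{v,i})$. This preserves their joint distribution. The function $(-1)^{z_{v,i}}$ depends only on $\theta_{v,i}$ and has mean zero. Thus the Walsh character indexed by $S$ has its Fourier transform supported on those $k$ for which $\{(v,i) : k_{v,i} \neq 0\} = S$. By Lemma \ref{lem:circuit}(b), $\hat{g}_v$ is supported in $\Lambda_v$.

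Finally, we let $f_v$ be the convolution of $g_v$ with a product Fej\'er kernel, the same for all $v$. This does not enlarge Fourier supports or increase $L^q$ norms. As the order of the kernel grows, $f_v \rightarrow g_v$ in $L^2$, so a sufficiently high order gives the theorem for this value of $d$. For larger $d$, we add unused variables and take the additional $f_v$ to be zero. \qed

\subsection{From Partial Sums to Multipliers}
The partial sums in Theorem \ref{thm:core} can be recovered from functions of a single quadratic form.

\begin{lemma}\label{lem:mult}
Let $m_1, m_2, \ldots$ be continuous functions on $\R$ such that $m_j(0) = 1$ for all $j$, and $m_j(t) \rightarrow 0$ whenever $0<|t|<1$. Let $f_1, \ldots, f_d$ be trigonometric polynomials with $\hat{f}_v$ supported in $\Lambda_v$, and let $f$ be their sum. Then there are indices $j_1, \ldots, j_d$ and integer powers of two $E_1 \leq \cdots \leq E_d$ such that the form $Q(k) := \sum_{v} E_v k_{v,0}k_{v,1}$ satisfies
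\[\Big\| m_{j_u}(Q(D)) f - \sum_{v \leq u} f_v \Big\|_\infty \leq 1 \quad \text{for all } u \leq d.\]
\end{lemma}

\begin{proof}
We let $B \geq 1$ be an upper bound for all $|k_{v,0}k_{v,1}|$ with $\hat{f}(k) \neq 0$, and we choose $\eta>0$ with $\eta \sum_k |\hat{f}(k)| \leq 1$. We select $j_u$ and $E_u$ for $u = d, d-1, \ldots, 1$ in turn. Suppose that $E_v \in (0,1/B)$ has been chosen for all $v>u$. We first take $j_u$ so large that $|m_{j_u}(bE_v)| \leq \eta$ for all $v>u$ and all integers $b$ with $0<|b| \leq B$. We then take $E_u$ to be a negative power of two, smaller than $1/B$ and than the previous choices, such that $|m_{j_u}(t) - 1| \leq \eta$ for $|t| \leq BE_u$.

If $k \in \Lambda_v$ and $\hat{f}(k) \neq 0$, then $Q(k) = bE_v$ for an integer $b$ with $0<|b| \leq B$. Hence $m_{j_u}(Q(k))$ is within $\eta$ of 1 when $v \leq u$, and within $\eta$ of 0 when $v>u$. Summing over $k$ proves the lemma.
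\end{proof}

\section{Divergence of the Ergodic Averages}
We now turn to our main result:

\begin{thmB}
Let $P$ be a real polynomial in $n$ variables, and let $A_N$ be the averages of $U_P$.
\begin{enumerate}
\item[(i)] If all monomials of degree at least two in $P$ have rational coefficients, then $A_N f$ converges almost everywhere for every $f \in L^2(\T^n)$.
\item[(ii)] Otherwise, for every sequence of positive integers $N_1 < N_2 < \cdots$ there is a function $f$, belonging to $L^q(\T^n)$ for all $q < \infty$, such that $\limsup_{j} |A_{N_j} f(x)| = \infty$ for almost every $x$.
\end{enumerate}
\end{thmB}

We define $\mu_N(t) := \frac1N \sum_{l=0}^{N-1} e(lt)$, so that $A_N = \mu_N(P(D))$. We first move the polynomials of Theorem \ref{thm:core} to the circle.

\begin{lemma}\label{lem:circle}
Let $n=1$, and let $P$ and $N_j$ be as in part (ii). For every $M>0$ and $2 \leq q < \infty$, there is a trigonometric polynomial $g$ on $\T$ with $\|g\|_q \leq 2\sqrt{q}$ and
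\[\big|\{x \in \T : \sup_j |A_{N_j} g(x)| > M\}\big| \geq c_0/2.\]
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:core} with $M+2$ in place of $M$, and we let $f := \sum_v f_v$. The set
\[O := \Big\{\theta \in \T^{2d} : \max_{u \leq d}\Big|\sum_{v \leq u} f_v(\theta)\Big| > M+2\Big\}\]
is open and has measure at least $c_0$. The functions $m_j := \mu_{N_j}$ satisfy the hypotheses of Lemma \ref{lem:mult}, which provides $Q$ and $j_1, \ldots, j_d$. We take $h_0$ and $h$ from Lemma \ref{lem:weyl}, where $\Gamma$ is the support of $\hat{f}$, and we define
\[g(x) := e(h_0x) f(xh) = \sum_{k \in \Gamma} \hat{f}(k)\, e((h_0 + h \cdot k)x).\]
We then have
\[A_{N_j} g(x) = e(h_0 x)\sum_{k \in \Gamma} m_j(P(h_0 + h\cdot k))\, \hat{f}(k)\, e(k \cdot xh).\]
The functions $m_{j_1}, \ldots, m_{j_d}$ are continuous and 1-periodic. If the parameter $\eta$ in Lemma \ref{lem:weyl} is small enough, then for these indices, replacing $P(h_0 + h \cdot k)$ by $Q(k)$ changes the sum by at most 1. Therefore
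\[\Big|A_{N_{j_u}} g(x) - e(h_0x)\sum_{v \leq u} f_v(xh)\Big| \leq 2\]
for all $x$ and $u$. In particular, $\sup_j |A_{N_j}g(x)| > M$ whenever $xh \in O$.

We keep $\eta$ fixed and let the parameter $R$ tend to infinity. Since $\int_\T e(k \cdot xh)\,dx = 0$ for $0<|k| \leq R$, the distribution of $xh$ converges weakly to Lebesgue measure on $\T^{2d}$. As $O$ is open and $|f|^q$ is continuous, for large $R$ we have $|\{x : xh \in O\}| \geq c_0/2$ and $\|g\|_q \leq 2\sqrt{q}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For part (i), we let $b$ be a common denominator of the coefficients of degree at least two, and we let $a_0 + a \cdot k$ be the remaining part of $P$. Then $U_P^b f(x) = e(ba_0) f(x + ba)$. For $0 \leq s < b$, we apply Birkhoff's theorem to the function $(x,y) \mapsto U_P^s f(x) e(y)$ and the rotation of $\T^n \times \T$ by $(ba, ba_0)$. It shows that the averages over $l$ of $U_P^{bl+s}f$ converge almost everywhere. Summing over $s$ gives part (i).

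For part (ii), we first reduce to $n=1$. For some $r \geq 2$, the homogeneous part $P_r$ of degree $r$ has an irrational coefficient. A polynomial which is rational on $\Z^n$ has rational coefficients, so $P_r(a)$ is irrational for some nonzero $a \in \Z^n$. The one-variable polynomial $P^*(k) := P(ka)$ then falls under part (ii). The map $x \mapsto a \cdot x$ from $\T^n$ to $\T$ preserves measure, and $U_P$ takes the function $f(a \cdot x)$ to $(U_{P^*}f)(a \cdot x)$. It thus suffices to treat $P^*$.

We now assume that $n=1$, and we use the method of random translations and signs from \cite{S1}. For each $i \geq 2$, Lemma \ref{lem:circle} with $q=i$ gives, after rescaling, a trigonometric polynomial $g_i$ with $\|g_i\|_{L^i} \leq 2^{-i}$ such that the set
\[O_i := \{x : \sup_j |A_{N_j}g_i(x)| > i\}\]
has measure at least $c_0/2$. We let $x_i$ be uniform points of $\T$ and $\omega_i$ be uniform signs, all independent, and we define
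\[f(x) := \sum_{i \geq 2} \omega_i\, g_i(x + x_i).\]
This series converges in $L^q$ for every $q<\infty$. Since $\sum_i \|A_{N_j}g_i\|_2 < \infty$, we have
\begin{equation}\label{eq:series}
A_{N_j}f(x) = \sum_{i \geq 2} \omega_i\, (A_{N_j}g_i)(x+x_i),
\end{equation}
and for almost every $(x, x_2, x_3, \ldots)$ these series converge absolutely for all $j$. By the second Borel-Cantelli lemma, for almost every such point we also have $x + x_i \in O_i$ for infinitely many $i$.

We fix a point with both properties. If $x + x_i \in O_i$, we can choose $j$ so that the $i$-th term of (\ref{eq:series}) exceeds $i$ in absolute value. Whatever the other signs are, at least one value of $\omega_i$ then gives $|A_{N_j}f(x)| > i$. Hence $\sup_j |A_{N_j}f(x)| > i$ with probability at least $1/2$. Since $i$ can be arbitrarily large, the supremum is infinite with probability at least $1/2$. This event is unaffected by changing finitely many signs, because $|A_N g_i| \leq \sum_k |\hat{g}_i(k)|$ for all $N$. By the zero-one law, it has probability 1.

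Fubini's theorem now gives a choice of the $x_i$ and $\omega_i$ for which $\sup_j |A_{N_j}f| = \infty$ almost everywhere. Each $A_{N_j}f$ is finite almost everywhere, so the limit superior is infinite as well. \qed

\subsection{Sums over Quadratic Bohr Sets}
To prove Corollary \ref{cor:bohr}, we take $f$ from Theorem \ref{thm:main} with $P(k) = \alpha k^2$ and $N_j = 2^j$. We let $\Pi_j f$ denote the sum in the corollary. We have
\[\big|\mu_N(t) - \one_{\{\|t\| \leq 1/N\}}\big| \ll \min\big(N\|t\|, (N\|t\|)^{-1}\big),\]
and the squares of the right side have a uniformly bounded sum over $N = 2^j$. By Parseval's identity,
\begin{equation}\label{eq:square}
\sum_{j \geq 1} \|A_{2^j}f - \Pi_j f\|_2^2 \ll \|f\|_2^2.
\end{equation}
Hence $A_{2^j}f - \Pi_j f \rightarrow 0$ almost everywhere, and the corollary follows. \qed

\section{A Maximal Operator for Indefinite Forms}
It remains to prove:

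\begin{thmD}
Let $m$ be a continuous function on $\R$ which vanishes at infinity and has $m(0)=1$. Then the weak type $(2,2)$ norm on $\R^{2d}$ of the operator $f \mapsto \sup_{j \in \Z} |m(2^j H_d(D)) f|$ tends to infinity with $d$.
\end{thmD}

\begin{proof}
We fix $M>0$ and let $d$ be large enough for Theorem \ref{thm:core} to hold with $M+2$ in place of $M$. We apply Lemma \ref{lem:mult} to the resulting polynomials and their sum $f$, with $m_j(t) := m(2^jt)$. The ratios $E_v/E_1$ are positive integers. We let $\Phi$ denote the measure preserving map of $\T^{2d}$ which multiplies each $\theta_{v,0}$ by $E_v/E_1$ and fixes each $\theta_{v,1}$, and we set $g := f \circ \Phi$.

A frequency $k$ of $f$ becomes a frequency $k'$ of $g$ with $E_1 H_d(k') = Q(k)$. We define $\mathfrak{m}_u(\xi) := m(2^{j_u}E_1 H_d(\xi))$, noting that $2^{j_u}E_1$ is an integer power of two. Then $\mathfrak{m}_u(D)g = (m_{j_u}(Q(D))f) \circ \Phi$. Hence $\max_{u} |\mathfrak{m}_u(D)g| > M+1$ on a subset of $\T^{2d}$ of measure at least $c_0$.

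To pass to $\R^{2d}$, we fix a smooth compactly supported function $\psi$ which equals 1 on $[0,1]^{2d}$ and has $\|\psi\|_2 \leq 2$. For positive integers $R$, we set $g_R(x) := g(x)\psi(x/R)$. Then
\[\big|\mathfrak{m}_u(D)g_R(x) - \psi(x/R)\,\mathfrak{m}_u(D)g(x)\big| \leq \sum_k |\hat{g}(k)| \int |\mathfrak{m}_u(k + \xi/R) - \mathfrak{m}_u(k)|\, |\hat{\psi}(\xi)|\,d\xi.\]
The right side tends to zero by dominated convergence. For large $R$, we therefore have $\max_u |\mathfrak{m}_u(D)g_R| > M$ on a subset of $[0,R]^{2d}$ of measure at least $c_0R^{2d}$. On the other hand,
\[R^{-d}\|g_R\|_2 \rightarrow \|g\|_{L^2(\T^{2d})}\|\psi\|_2 \leq 2\sqrt{2} < 3.\]
The weak type norm is thus at least $\sqrt{c_0}\,M/3$ for all sufficiently large $d$.
\end{proof}

We close with two limitations of the method. First, it gives data in every $L^q$ with $q<\infty$, but we do not know whether the function in Theorem \ref{thm:main}(ii) can be taken to be bounded or continuous. Second, the use of Ramsey's theorem means that any rate of growth extracted from the proof would be extremely slow. In the other direction, (\ref{eq:square}) and the Rademacher-Menshov theorem give $A_{2^j}f = o(\log j)$ almost everywhere for every $f \in L^2$. We do not know the true rate.

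\end{document}
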